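\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\renewcommand{\subset}{\subseteq}

\begin{document}

\title[Exact towers for monoids of endomorphisms]{Exact towers for amenable monoids of endomorphisms, and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
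We prove that a family of disjoint towers, with prescribed shapes and measures, exists in every free action of a cancellative right amenable monoid if and only if it exists in the Bernoulli shift of the group of fractions. This removes the error set from the Rokhlin lemma for commuting endomorphisms, together with the assumptions that the maps commute and preserve the measure. We give applications to prescribed marginals, to local labelling problems, and to linear equations on the circle.
\end{abstract}

\maketitle

\section{Introduction}

\noindent In what follows $(X,\cX,\mu)$ is an atomless standard probability space and $S$ is a countable monoid with identity $e$. An \emph{action} $f$ of $S$ on $X$ is a family of measurable maps $f_s:X\to X$, not necessarily invertible, such that $f_e$ is the identity and $f_{st}=f_s\circ f_t$. The action is \emph{measure-preserving} if every $f_s$ preserves $\mu$, \emph{nonsingular} if preimages of null sets under every $f_s$ are null, and \emph{free} if $f_s\neq f_t$ almost everywhere whenever $s\neq t$. For a non-empty finite set $F\subset S$, an \emph{$F$-tower} with \emph{base} $B\in\cX$ is a family of pairwise disjoint sets $f_s^{-1}(B)$, $s\in F$. These sets are the \emph{levels} of the tower, $F$ is its \emph{shape}, and its \emph{measure} is that of the union of the levels. When $S=\N_0^d$ and $n=(n(1),\dots,n(d))\in\N^d$, an \emph{$n$-tower} is a tower of shape $\prod_{j}\{0,\dots,n(j)-1\}$. We write $[d]=\{1,\dots,d\}$.

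Rokhlin's lemma supplies towers of measure close to $1$ for an aperiodic automorphism. It was extended to $\Z^d$-actions by Conze \cite{Conze} and by Katznelson and Weiss \cite{KW}, and a proof for a single endomorphism appears in \cite{HS}. Avila and Candela \cite{AC} proved the following common generalization.

\begin{theorem}[Avila--Candela]\label{thm:AC}
A free measure-preserving action of $\N_0^d$ has an $n$-tower of measure at least $1-\epsilon$, for all $n\in\N^d$ and $\epsilon>0$.
\end{theorem}

For invertible maps the theory goes further, in three directions. First, the error set disappears if several towers are allowed, and the measures of these towers can be prescribed. This is due to Alpern \cite{Alp} for $\Z$, and to Prikhod'ko \cite{Pri} and \c{S}ahin \cite{Sah} for $\Z^d$. Secondly, $\Z^d$ can be replaced by any amenable group. This was done with an error set by Ornstein and Weiss \cite{OW}, and without one by Conley, Jackson, Kerr, Marks, Seward and Tucker-Drob \cite{CJKMST}. Thirdly, for $\Z$-actions, Alpern's towers can be made independent of a given finite partition. See \cite{CCKKM,CMW} for the ergodic case, and the recent paper of Chandgotia, Kosloff and Sanadhya \cite{CKS} for the aperiodic case with two consecutive heights.

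Exact statements of this kind do not pass to non-invertible maps by approximation, since approximating a base by a set that depends only on the forward orbit brings the error set back. The closest earlier result that we know is a transfer theorem of Shinko, Weilacher and Yu \cite[Theorem 1.7]{SWY}; see also \cite{GHZ}. It concerns a finitely generated cancellative commutative monoid acting freely by bounded-to-one Borel maps. For such an action it gives a Borel solution to any local problem that has a \emph{continuous} solution on all free zero-dimensional actions of the associated group. This condition excludes, for instance, domino tilings of $\Z^2$ \cite{GJKS}.

Our main result is a transfer theorem in the measurable category whose hypothesis is also necessary. We assume that
\begin{equation}\label{eq:ore}
S\text{ is a submonoid of a countable amenable group }G,\text{ and }G=S^{-1}S.
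\end{equation}
These are the countable cancellative right amenable monoids. They include $\N_0^d$, the multiplicative monoid $\N$, the monoid of maps $x\mapsto ax+b$ with $a\in\N$ and $b\in\N_0$, and all countable amenable groups. The \emph{Bernoulli shift} of $G$ is the action $(g\omega)(h)=\omega(hg)$ on $\Omega=[0,1]^G$, equipped with the product $\P$ of Lebesgue measures.

\begin{theorem}\label{thm:main}
Let $S,G$ satisfy \eqref{eq:ore}. Let $(F_i)_{i\in I}$ be a finite or countable family of non-empty finite subsets of $S$, and let $p_i\geq0$ for $i\in I$. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The Bernoulli shift of $G$ has pairwise disjoint $F_i$-towers of measures $p_i$.
\item Every free measure-preserving action of $S$ has pairwise disjoint $F_i$-towers of measures $p_i$.
\item For every free nonsingular action $f$ of $S$ and every finite measurable partition $\cP$ of $X$, there are pairwise disjoint $F_i$-towers whose bases $B_i$ satisfy
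\[
\mu\big(P\cap f_s^{-1}(B_i)\big)=\mu(P)\,\frac{p_i}{|F_i|}\qquad(P\in\cP,\ i\in I,\ s\in F_i).
\]
\end{enumerate}
\end{theorem}

\noindent No assumption is made on ergodicity, entropy, or the fibres of the maps. As far as we know, the implication from (i) to (ii) is new even when $S=G=\Z^2$. For commuting maps we obtain the following strengthening of Theorem \ref{thm:AC}.

\begin{theorem}\label{thm:boxes}
Let $(n_i)_{i\in I}$ be a finite or countable family in $\N^d$ such that $\gcd\{n_i(j):i\in I\}=1$ for each $j\in[d]$, and let $p_i>0$ with $\sum_ip_i=1$. Then every free nonsingular action of $\N_0^d$ has pairwise disjoint $n_i$-towers of measures $p_i$, and all their levels can be taken independent of a given finite partition. The condition on greatest common divisors is necessary.
\end{theorem}

\noindent Taking $n_1=n$, $n_2=n+(1,\dots,1)$ and $p_2=\epsilon$, we recover Theorem \ref{thm:AC} with an error set that is itself a tower, up to a null set. The extensions to noncommutative monoids of the results of \cite{OW,CJKMST} are given in Proposition \ref{prop:folner}.

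Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. We start from the towers in $X\times\Omega$ that ignore the first coordinate, and we remove their dependence on $\Omega$ in stages. Each stage rearranges tiles inside large F\o lner sets, in a way that changes no measures. The rearrangement rests on the fact that a factor of an independent process is hardly affected by conditioning on a small amount of information.

Section \ref{sec:apps} contains the applications. We show there that any finite marginal of a finite-valued factor of the Bernoulli shift is realized exactly in every free action (Theorem \ref{thm:marginal}). It follows that, on an amenable group, a local problem solvable by a factor of i.i.d.\ is measurably solvable on every free Borel action (Corollary \ref{cor:lcl}). We also return to the combinatorial problem treated in \cite{AC}. Call a subset of $\T=\R/\Z$ \emph{$(c_1,c_2)$-free} if it contains no $x_1,x_2$ with $c_1x_1=c_2x_2$. By \cite[Proposition 1.4]{AC}, the supremum of the measures of such Borel sets is $1/2$. We refine this as follows.

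\begin{proposition}\label{prop:circle}
Let $c_1,c_2$ be non-zero integers with $|c_1|\neq|c_2|$, and let $q_1,\dots,q_k$ be positive numbers with sum $1$. There exist pairwise disjoint $(c_1,c_2)$-free Borel subsets of $\T$ of measures $q_1,\dots,q_k$ if and only if $\max_aq_a<1/2$.
\end{proposition}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\noindent Clearly (iii) implies (ii). Also (ii) implies (i), because the restriction of the Bernoulli shift to $S$ is free and measure-preserving. For the rest of this section we fix $S,G$ as in \eqref{eq:ore} and a free nonsingular action $f$ of $S$ on $X$.

We prove that (i) implies (iii) in a version with several layers, which is needed in Section \ref{sec:apps}. Let $m\in\N$, and let $(F_i)_{i\in I}$ be a finite or countable family of non-empty finite subsets of $S\times[m]$. Let $S_i$ consist of $e$ and the first coordinates of the elements of $F_i$. A family $(B_i)_{i\in I}$ of measurable sets is \emph{admissible} for $f$ if the sets
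\[
f_s^{-1}(B_i)\times\{l\}\qquad(i\in I,\ (s,l)\in F_i)
\]
are pairwise disjoint. The implication that we want is the case $m=1$ of the next result.

\begin{theorem}\label{thm:layers}
Let $(C_i)_{i\in I}$ be admissible for the Bernoulli shift, and let $\cP$ be a finite measurable partition of $X$. Then there is a family $(B_i)_{i\in I}$, admissible for $f$, such that
\[
\mu\big(P\cap f_s^{-1}(B_i)\big)=\mu(P)\,\P(C_i)\qquad(P\in\cP,\ i\in I,\ s\in S_i).
\]
\end{theorem}

We begin by constructing towers with an error set. Given a finite set $K\subset G$ and $\delta>0$, a non-empty finite set $Q\subset G$ is \emph{$(K,\delta)$-invariant} if $qK\subset Q$ for at least $(1-\delta)|Q|$ elements $q\in Q$. Such sets exist by amenability, and the property is preserved by left translation. Every finite subset of $G$ has a left translate inside $S$. This follows by induction: if $tQ\subset S$ and $tg=u^{-1}v$ with $u,v\in S$, then $ut(Q\cup\{g\})\subset S$.

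We say that non-empty finite sets $Q_1,\dots,Q_r$ \emph{tile} $G$ if there are sets $\Gamma_1,\dots,\Gamma_r\subset G$ such that each element of $G$ equals $aq$ for exactly one triple $(j,a,q)$ with $a\in\Gamma_j$ and $q\in Q_j$. Downarowicz, Huczek and Zhang \cite{DHZ} proved that, for all $K$ and $\delta$, the group $G$ is tiled by finitely many $(K,\delta)$-invariant sets. (Their convention differs from ours by taking inverses.) After left translation, these sets lie in $S$.

In the next proof, the use of random choices on the atoms of a fine partition follows \cite[Proposition 2.1]{AC} and \cite{AW}. Selecting the earliest element of a window is the device known as min-wise hashing \cite{Bro}.

\begin{lemma}\label{lem:towers}
Let $Q_1,\dots,Q_r\subset S$ tile $G$, let $b,\epsilon\in(0,1]$, and for each $j$ let $\beta_j:Q_j\to[0,1]$ have average at least $b$. Then $f$ has pairwise disjoint $Q_j$-towers whose bases $D_j$ satisfy
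\begin{equation}\label{eq:weighted}
\sum_{j\in[r]}\sum_{q\in Q_j}\beta_j(q)\,\mu\big(f_q^{-1}(D_j)\big)\geq b-\epsilon.
\end{equation}
\end{lemma}

\begin{proof}
Put $Q=\bigcup_jQ_j$ and $L=Q^{-1}QQ^{-1}$. Choose an $(L,\epsilon/2)$-invariant set $\Phi\subset S$, and let $\Phi^\circ=\{a\in\Phi:aQQ^{-1}\subset\Phi\}$. If $gL\subset\Phi$ and $g=aq$ with $a\in\Gamma_j$, $q\in Q_j$, then $a\in\Phi^\circ$. Hence
\begin{equation}\label{eq:count}
\sum_j|Q_j|\,|\Gamma_j\cap\Phi^\circ|\geq(1-\epsilon/2)|\Phi|.
\end{equation}

There is a refining sequence of finite measurable partitions of $X$ that separates the points of some conull set. By freeness and nonsingularity, for almost every $x$ the points $f_t(x)$, $t\in\Phi Q$, are distinct and belong to that set. We can therefore fix a finite partition such that these points lie in distinct atoms for all $x$ in a set $X_0$ of measure at least $1-\epsilon/2$.

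Order the atoms uniformly at random. Call $a\in\Phi$ the \emph{leader} of $x$ if the atom of $f_a(x)$ strictly precedes the atom of $f_{a'}(x)$ for every $a'\in\Phi\setminus\{a\}$. Let $D_j$ be the set of points that have a leader belonging to $\Gamma_j\cap\Phi^\circ$.

We claim that, whatever the order, these are bases of disjoint towers. Suppose that $f_q(x)\in D_j$ and $f_{q'}(x)\in D_{j'}$, where $q\in Q_j$ and $q'\in Q_{j'}$, and let $a,a'$ be the respective leaders. Since $a,a'\in\Phi^\circ$, we have $a'q'\in\Phi q$ and $aq\in\Phi q'$. If $aq\neq a'q'$, then each of the atoms of $f_{aq}(x)$ and $f_{a'q'}(x)$ strictly precedes the other, which is absurd. So $aq=a'q'$, and the tiling property gives $(j,q)=(j',q')$, as claimed.

For $x\in X_0$ and $q\in Q$, the leader of $f_q(x)$ exists and is uniformly distributed in $\Phi$. Thus
\[
\E\,\mu\big(f_q^{-1}(D_j)\big)\geq(1-\epsilon/2)\,|\Gamma_j\cap\Phi^\circ|/|\Phi|.
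\]
By \eqref{eq:count}, the left side of \eqref{eq:weighted} has expectation at least $(1-\epsilon/2)^2b\geq b-\epsilon$. Hence some order satisfies \eqref{eq:weighted}.
\end{proof}

The next lemma is the only place where we use the independence of the coordinates of $\Omega$. It is a form of the extremality property of Bernoulli processes, which goes back to Thouvenot (see \cite{OW}). We derive it from Marton's inequality \cite{Mar}: if $\Sigma$ is finite, $\lambda_0$ is a product probability measure on $\Sigma^n$, and $\lambda$ is any probability measure on $\Sigma^n$, then $\lambda$ and $\lambda_0$ have a coupling with expected Hamming distance at most $\sqrt{n\,D(\lambda\|\lambda_0)}$. Here $D$ is the relative entropy. We write $H$ for Shannon entropy, and logarithms are natural.

\begin{lemma}\label{lem:extremal}
Let $A$ be a finite set, let $\phi:\Omega\to A$ be measurable, and let $\epsilon>0$. Then there is $\delta>0$ with the following property. Let $R\subset G$ be finite and non-empty, and let $\eta$ be a finite-valued random variable on $\Omega$ with $H(\eta)\leq\delta|R|$. Then, on an extension of $\Omega$, there is a random function $z:R\to A$, independent of $\eta$, such that
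\[
\sum_{g\in R}\Pr\big(\phi(g\omega)\neq z(g)\big)\leq\epsilon|R|.
\]
\end{lemma}

\begin{proof}
Choose a finite partition $\Sigma$ of $[0,1]$, a non-empty finite set $J\subset G$, and a map $\phi_0:\Omega\to A$ with $\P(\phi\neq\phi_0)\leq\epsilon/2$, such that $\phi_0(\omega)$ depends only on the atoms containing $\omega(h)$, $h\in J$. Set $\delta=\epsilon^2/(4|J|^3)$.

Let $\xi\in\Sigma^{JR}$ record the atoms containing $\omega(h)$, $h\in JR$. Its law $\lambda_0$ is a product measure. Let $\lambda_t$ be its law given $\eta=t$. The sum $\sum_t\P(\eta=t)D(\lambda_t\|\lambda_0)$ is the mutual information of $\xi$ and $\eta$, so it is at most $H(\eta)$. Using Marton's coupling on each event $\{\eta=t\}$, we obtain a variable $\xi'$ whose law given each of these events is $\lambda_0$. Thus $\xi'$ is independent of $\eta$. By concavity of the square root, the expected Hamming distance between $\xi$ and $\xi'$ is at most $\sqrt{|JR|\,H(\eta)}\leq\epsilon|R|/(2|J|)$.

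For $g\in R$, the value $\phi_0(g\omega)$ is a function of the restriction of $\xi$ to $Jg$. Let $z(g)$ be the same function of $\xi'$. Each coordinate lies in at most $|J|$ of the sets $Jg$, so $\sum_{g\in R}\Pr(\phi_0(g\omega)\neq z(g))\leq\epsilon|R|/2$. The lemma follows.
\end{proof}

We now encode the family $(C_i)$ as a random tiling. For each $l\in[m]$ we add to the family the shape $\{(e,l)\}$, taking as its base the part of layer $l$ that is not yet covered. After adding further shapes with empty bases if necessary, we may assume that $I=\N$ and that
\begin{equation}\label{eq:full}
\sum_{i\in\N}|F_i|\,\P(C_i)=m.
\end{equation}

A \emph{tile} is a pair $(g,i)\in G\times\N$. Its \emph{root} is $g$, and its \emph{body} is the set $\{(s^{-1}g,l):(s,l)\in F_i\}\subset G\times[m]$. A \emph{packing} is a set of tiles with pairwise disjoint bodies. The group $G$ acts on the set $\cY$ of packings by
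\[
(g,i)\in hy\iff(gh,i)\in y.
\]
Since $(C_i)$ is admissible, the set
\[
Y(\omega)=\{(g,i):g\omega\in C_i\}
\]
is a packing. We have $Y(h\omega)=hY(\omega)$, so the law of $Y$ is $G$-invariant.

For a finite set $W\subset G$ and $N\in\N$, a map $M:\cY\to\cY$ is \emph{$(W,N)$-local} if $M(y)\,\triangle\,y\subset W\times[N]$ for all $y$, and $M(y)\cap(W\times[N])$ depends only on $y\cap(W\times[N])$. There are finitely many such maps, they are closed under composition, and they remain local when $W$ and $N$ are enlarged.

The following lemma says that $Y$ can be rearranged in the interior of a large set, without changing its law on that set, so that it mostly agrees with a pattern chosen in advance.

\begin{lemma}\label{lem:surgery}
Let $N\in\N$ and $\epsilon>0$, and write $y[g]=\{i\in[N]:(g,i)\in y\}$. There exist $N'>N$ and $\gamma>0$ with the following property. Let $R^\circ\subset R$ be non-empty finite subsets of $G$ such that $|R^\circ|\geq(1-\gamma)|R|$ and $S_i^{-1}R^\circ\subset R$ for all $i\leq N'$. Then there is a random pair $(z,M)$, independent of $Y$, consisting of a function $z:R\to2^{[N]}$ and an $(R,N')$-local map $M$, such that:
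\begin{enumerate}[label=\textup{(\alph*)}]
\item $M(y)\,\triangle\,y\subset R^\circ\times[N']$ for every $y\in\cY$;
\item $M(Y)\cap(R\times[N'])$ has the same law as $Y\cap(R\times[N'])$;
\item $\sum_{g\in R}\Pr\big(M(Y)[g]\neq z(g)\big)\leq\epsilon|R|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta$ be given by Lemma \ref{lem:extremal} for $\epsilon$ and $\phi(\omega)=Y(\omega)[e]$, and note that $\phi(g\omega)=Y(\omega)[g]$. Let $H_2$ be the binary entropy function, and choose $\alpha\in(0,1/4)$ with $mH_2(2\alpha)\leq\delta/2$. By \eqref{eq:full} there is $N'>N$ such that $\sum_{i\leq N'}|F_i|\,\P(C_i)\geq(1-\alpha)m$. Let $\gamma=\min(\alpha,\delta/(2N'))$.

For a packing $y$, let $u(y)=y\cap(R\times[N'])$. Let $U(y)\subset R\times[m]$ be the union of the bodies of the tiles in $y\cap(R^\circ\times[N'])$. We define the \emph{frame} of $y$ to be
\[
\eta(y)=\Big(y\cap\big((R\setminus R^\circ)\times[N']\big),\ U(y)\Big).
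\]
Note that $\eta(y)=\eta(u(y))$. The first component of $\eta(Y)$ takes at most $2^{N'\gamma|R|}$ values, so its entropy is at most $\delta|R|/2$. For the second component we have
\[
\E\,|U(Y)|=|R^\circ|\sum_{i\leq N'}|F_i|\,\P(C_i)\geq(1-2\alpha)\,m|R|.
\]
By subadditivity of entropy over the points of $R\times[m]$, and by concavity of $H_2$, this gives $H(U(Y))\leq m|R|H_2(2\alpha)\leq\delta|R|/2$. Hence $H(\eta(Y))\leq\delta|R|$. Lemma \ref{lem:extremal} now yields a random function $z_0$, coupled with $Y$ and independent of $\eta(Y)$, such that
\begin{equation}\label{eq:close}
\sum_{g\in R}\Pr\big(Y[g]\neq z_0(g)\big)\leq\epsilon|R|.
\end{equation}

Call a frame $t$ \emph{possible} if $\P(\eta(Y)=t)>0$. We construct $(z,M)$ using fresh randomness, independent of $Y$. First choose $z$ with the law of $z_0$. Then, given that $z=\zeta$, choose for each possible frame $t$ a packing $\sigma(t)$ according to the law of $u(Y)$ conditioned on $\{\eta(Y)=t,\ z_0=\zeta\}$. This event has positive probability, by independence, and $\sigma(t)$ has frame $t$. Define
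\[
M(y)=\big(y\setminus u(y)\big)\cup\sigma(\eta(y))
\]
if $\eta(y)$ is possible, and $M(y)=y$ otherwise.

The effect of $M$ is to replace the tiles of $y$ in $R^\circ\times[N']$ by tiles in $R^\circ\times[N']$ whose bodies partition the same set $U(y)$. So $M(y)$ is a packing, $M$ is $(R,N')$-local, and (a) holds. The pairs $(z,\eta(Y))$ and $(z_0,\eta(Y))$ have the same law, since each has independent components. By the choice of $\sigma$, it follows that $(z,u(M(Y)))$ has the same law as $(z_0,u(Y))$. This gives (b), and together with \eqref{eq:close} it gives (c).
\end{proof}

We shall let the points of $X$ decide which rearrangement is performed. The decisions made at $x$ and at $f_s(x)$ have to be compatible, in the following sense.

\begin{defn}
A \emph{rule of order $N$} is a measurable map $x\mapsto\Theta_x$ from $X$ to the set of $(W,N)$-local maps, for some finite set $W\ni e$, such that
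\begin{equation}\label{eq:consistent}
(s,i)\in\Theta_x(y)\iff(e,i)\in\Theta_{f_s(x)}(sy)
\end{equation}
for all $x\in X$, $y\in\cY$, $i\in\N$ and $s\in S_i$. We write $\psi_i^\Theta(x)=\P\big((e,i)\in\Theta_x(Y)\big)$.
\end{defn}

\noindent Since $sY$ has the same law as $Y$, we deduce from \eqref{eq:consistent} that
\begin{equation}\label{eq:psi}
\psi_i^\Theta(f_s(x))=\P\big((s,i)\in\Theta_x(Y)\big)\qquad(x\in X,\ i\in\N,\ s\in S_i).
\end{equation}
The functions $\psi_i^\Theta$ can be viewed as fractional bases of towers. The main step of the proof brings them close to indicator functions while keeping their averages fixed.

\begin{proposition}\label{prop:step}
Let $\Theta$ be a rule of order $N$, let $\cP$ be a finite measurable partition of $X$, and let $\epsilon\in(0,1)$. Then there is a rule $\Theta'$, of some order $N'>N$, such that
\begin{equation}\label{eq:averages}
\int_P\psi_i^{\Theta'}\circ f_s\ud\mu=\int_P\psi_i^\Theta\circ f_s\ud\mu\qquad(P\in\cP,\ i\in\N,\ s\in S_i)
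\end{equation}
and
\begin{equation}\label{eq:pure}
\int_X\max\big(\psi_i^{\Theta'},1-\psi_i^{\Theta'}\big)\ud\mu\geq1-\epsilon\qquad(i\leq N).
\end{equation}
\end{proposition}

\begin{proof}
Let the maps $\Theta_x$ be $(W,N)$-local, where $e\in W$. Refining $\cP$, we may assume that $\Theta_x$ takes a constant value $\Theta_P$ on each $P\in\cP$.

\smallskip
\noindent\emph{Construction of $\Theta'$.} Apply Lemma \ref{lem:surgery} with $N$ and $\epsilon/(3|W|)$ to obtain $N'$ and $\gamma$. We may assume that $\gamma\leq\epsilon/3$. Put
\[
V=\bigcup_{i\leq N'}WS_i,\qquad K=VV^{-1}.
\]
Then $K=K^{-1}$, and $W\cup S_i\subset V\subset K$ for $i\leq N'$. Choose $(K,\gamma)$-invariant sets $Q_1,\dots,Q_r\subset S$ that tile $G$, and let
\[
Q_j^\circ=\{q\in Q_j:qK\subset Q_j\},\qquad R_j=Q_j^{-1},\qquad R_j^\circ=(Q_j^\circ)^{-1}.
\]
We have $KR_j^\circ\subset R_j$, so Lemma \ref{lem:surgery} applies to $R_j^\circ\subset R_j$ and gives a random pair $(z_j,M_j)$. For $q\in Q_j^\circ$ we have $Wq^{-1}\subset R_j$, and we set
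\[
\beta_j(q)=\Pr\big(M_j(Y)[wq^{-1}]=z_j(wq^{-1})\text{ for all }w\in W\big).
\]
For $q\in Q_j\setminus Q_j^\circ$ we set $\beta_j(q)=0$. By property (c) and the union bound, the average of $\beta_j$ is at least $1-\gamma-\epsilon/3\geq1-2\epsilon/3$. Lemma \ref{lem:towers} therefore gives disjoint $Q_j$-towers with bases $D_j$ such that
\begin{equation}\label{eq:good}
\sum_j\sum_{q\in Q_j}\beta_j(q)\,\mu\big(f_q^{-1}(D_j)\big)\geq1-\epsilon.
\end{equation}

Next we use Lyapunov's theorem, in the following form \cite{DWW}. Given finitely many atomless finite measures on a measurable space, and a finite probability vector, there is a measurable partition that divides each of the measures in the proportions given by the vector. For each $j$ we apply this on $D_j$ to the measures $E\mapsto\mu(P\cap f_q^{-1}(E))$, where $P\in\cP$ and $q\in Q_j$. These are absolutely continuous with respect to $\mu$, hence atomless. We obtain a measurable map $x\mapsto(z_{j,x},M_{j,x})$ from $D_j$ to the finite set of values of $(z_j,M_j)$, with the following property.
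\begin{enumerate}[label=$(*)$]
\item For $P\in\cP$ and $q\in Q_j$, if $x$ is chosen according to $\mu$ conditioned on $P\cap f_q^{-1}(D_j)$, then $(z_{j,f_q(x)},M_{j,f_q(x)})$ has the law of $(z_j,M_j)$.
\end{enumerate}
Here we ignore the sets $P\cap f_q^{-1}(D_j)$ that are null.

If $x$ lies in the level $f_q^{-1}(D_j)$, where $q\in Q_j$, we define
\[
\Psi_x(y)=q^{-1}M_{j,f_q(x)}(qy).
\]
This map is $(R_jq,N')$-local, and by (a) it alters only tiles rooted in $R_j^\circ q$. If $x$ lies in no level, we let $\Psi_x$ be the identity. Finally we put $\Theta'_x=\Theta_x\circ\Psi_x$. Each $\Theta'_x$ is $(W',N')$-local, where $W'=W\cup\bigcup_jR_jQ_j$.

No tile $(g,i)$ with $i>N'$ is altered by $\Theta_x$ or $\Theta'_x$. So for such $i$ both \eqref{eq:consistent} for $\Theta'$ and \eqref{eq:averages} are immediate. In the next two steps we fix $i\leq N'$ and $s\in S_i$.

\smallskip
\noindent\emph{Proof that $\Theta'$ is a rule.} By \eqref{eq:consistent} for $\Theta$, we have $(s,i)\in\Theta'_x(y)$ if and only if $(e,i)\in\Theta_{f_s(x)}(s\Psi_x(y))$. Since $\Theta_{f_s(x)}$ is $(W,N')$-local, it suffices to show that $s\Psi_x(y)$ and $\Psi_{f_s(x)}(sy)$ have the same tiles rooted in $W$.

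Suppose first that there are $j$ and $q$ such that
\begin{equation}\label{eq:column}
q\in Q_j,\qquad qs\in Q_j,\qquad f_{qs}(x)\in D_j.
\end{equation}
Then $x\in f_{qs}^{-1}(D_j)$ and $f_s(x)\in f_q^{-1}(D_j)$, and both packings are equal to $q^{-1}M_{j,f_{qs}(x)}(qsy)$.

Suppose now that there are no such $j,q$. We claim that both packings then have the same tiles rooted in $W$ as $sy$. If $\Psi_{f_s(x)}(sy)$ differs from $sy$ at a root $w\in W$, then $f_s(x)$ lies in a level $f_q^{-1}(D_j)$ with $w\in R_j^\circ q$. Thus $qw^{-1}\in Q_j^\circ$, so $qs=(qw^{-1})(ws)\in Q_j$, and \eqref{eq:column} holds. If $s\Psi_x(y)$ differs from $sy$ at a root $w\in W$, then $x$ lies in a level $f_{q'}^{-1}(D_j)$ with $ws\in R_j^\circ q'$. Thus $q'(ws)^{-1}\in Q_j^\circ$, so the element $q=q's^{-1}=q'(ws)^{-1}w$ lies in $Q_j$, and again \eqref{eq:column} holds. Both cases are excluded, which proves the claim.

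\smallskip
\noindent\emph{Proof of \eqref{eq:averages}.} By \eqref{eq:psi}, the two integrands agree at every point outside the towers. Fix $P\in\cP$ and a level $f_q^{-1}(D_j)$. By \eqref{eq:psi} and $(*)$, the averages of the two integrands over $P\cap f_q^{-1}(D_j)$ are
\[
\Pr\big((s,i)\in\Theta_P(q^{-1}M_j(qY))\big)\qquad\text{and}\qquad\Pr\big((s,i)\in\Theta_P(Y)\big).
\]
Whether $(s,i)\in\Theta_P(y)$ depends only on $y\cap(V\times[N'])$. As the law of $Y$ is invariant, it is enough to show that the intersections of $M_j(Y)$ and of $Y$ with $Vq^{-1}\times[N']$ have the same law. If $Vq^{-1}$ is disjoint from $R_j^\circ$, these intersections are equal, by (a). Otherwise $Vq^{-1}\subset VV^{-1}R_j^\circ\subset R_j$, and we conclude by (b).

\smallskip
\noindent\emph{Proof of \eqref{eq:pure}.} Let $i\leq N$. For $x\in f_q^{-1}(D_j)$ with $q\in Q_j^\circ$, consider the event
\[
E_x=\big\{\omega:\ \Psi_x(Y(\omega))[w]=z_{j,f_q(x)}(wq^{-1})\text{ for all }w\in W\big\}.
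\]
On $E_x$ the set $\Psi_x(Y)\cap(W\times[N])$ is constant. Hence the statement $(e,i)\in\Theta'_x(Y)$ is either true throughout $E_x$ or false throughout $E_x$, and so
\[
\max\big(\psi_i^{\Theta'}(x),1-\psi_i^{\Theta'}(x)\big)\geq\P(E_x).
\]
We have $\Psi_x(Y)[w]=M_{j,f_q(x)}(qY)[wq^{-1}]$. By $(*)$ and the invariance of the law of $Y$, the integral of $\P(E_x)$ over $f_q^{-1}(D_j)$ is therefore $\beta_j(q)\,\mu(f_q^{-1}(D_j))$. Summing over these levels and using \eqref{eq:good}, we obtain \eqref{eq:pure}.
\end{proof}

It remains to pass to the limit.

\begin{proof}[Proof of Theorem \ref{thm:layers}]
Let $\cP_0=\cP$, and let $\Theta^0_x$ be the identity for every $x$. This is a rule of order $1$. Given $\Theta^k$ and $\cP_k$, apply Proposition \ref{prop:step} with $\epsilon=2^{-k-1}$ to obtain $\Theta^{k+1}$. Then let $\cP_{k+1}$ be a finite refinement of $\cP_k$ on whose atoms $\Theta^{k+1}$ is constant. Write $\psi_i^k$ for $\psi_i^{\Theta^k}$, so that $\psi_i^0$ is the constant $\P(C_i)$.

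By \eqref{eq:averages} with $s=e$, the sequence $(\psi_i^k)_{k\geq0}$ is a bounded martingale with respect to the partitions $\cP_k$, so it converges almost everywhere. The orders of the rules tend to infinity, so by \eqref{eq:pure} the limit lies in $\{0,1\}$ almost everywhere. Thus $\psi_i^k\to1_{B_i}$ almost everywhere, where
\[
B_i=\{x\in X:\psi_i^k(x)\to1\text{ as }k\to\infty\}.
\]
By nonsingularity, we also have $\psi_i^k\circ f_s\to1_{B_i}\circ f_s$ almost everywhere. For $P\in\cP$ and $s\in S_i$, bounded convergence and \eqref{eq:averages} then give
\[
\mu\big(P\cap f_s^{-1}(B_i)\big)=\lim_{k\to\infty}\int_P\psi_i^k\circ f_s\ud\mu=\mu(P)\,\P(C_i).
\]

To check admissibility, let $(s,l)\in F_i$ and $(s',l)\in F_{i'}$ with $(s,i)\neq(s',i')$. The bodies of the tiles $(s,i)$ and $(s',i')$ both contain $(e,l)$, so no packing contains both tiles. By \eqref{eq:psi}, we have $\psi_i^k(f_s(x))+\psi_{i'}^k(f_{s'}(x))\leq1$ for every $x$ and $k$. Hence $f_s^{-1}(B_i)\cap f_{s'}^{-1}(B_{i'})=\emptyset$.
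\end{proof}

\begin{remark}
If $S$ generates $G$, then the condition $G=S^{-1}S$ is necessary for Theorem \ref{thm:main}. Indeed, if it fails then there are $u,v\in S$ with $Su\cap Sv=\emptyset$, since otherwise $S^{-1}S$ would be a subgroup. The shift $f_s(x)(t)=x(ts)$ on $[0,1]^S$ is free and measure-preserving. For this action the sets $f_u^{-1}(B)$ and $f_v^{-1}(B)$ are always independent, so every $\{u,v\}$-tower is null. In the Bernoulli shift of $G$, however, the set $\{\omega:\omega(e)<1/2\leq\omega(vu^{-1})\}$ is the base of a $\{u,v\}$-tower of measure $1/2$.
\end{remark}

\section{Applications}\label{sec:apps}

\noindent We continue to assume that $S$ and $G$ satisfy \eqref{eq:ore}.

\subsection{Partitions into towers}
Theorem \ref{thm:main} turns the known tower theorems for groups into theorems for non-invertible maps.

\begin{proof}[Proof of Theorem \ref{thm:boxes}]
Under the stated hypotheses on $(n_i)$ and $(p_i)$, every free ergodic measure-preserving $\Z^d$-action has disjoint $n_i$-towers of measures $p_i$ \cite{Alp,Pri,Sah}. In particular the Bernoulli shift has them, and Theorem \ref{thm:main} gives the first assertion.

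For the necessity, suppose that $r>1$ divides $n_i(j)$ for every $i$, and that disjoint $n_i$-towers with bases $B_i$ cover almost all of $X$. Define $\ell(x)=k(j)\bmod r$ on the level $f_k^{-1}(B_i)$, and let $T$ be the $j$-th generator of the action. Then $\ell(Tx)=\ell(x)-1$ almost everywhere. This is clear if $k(j)>0$. If $k(j)=0$ and $Tx$ lies in the level $f_{k'}^{-1}(B_{i'})$, then $k'(j)=n_{i'}(j)-1$, since otherwise $x$ would lie in a second level. So $T^r$ is not ergodic, and the action cannot be the Bernoulli shift.
\end{proof}

\begin{proposition}\label{prop:folner}
Let $f$ be a free nonsingular action of $S$, and let $\epsilon\in(0,1)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $F\subset S$ is finite and $G$ is a disjoint union of left translates of $F$, then $f$ has an $F$-tower of measure at least $1-\epsilon$.
\item For every finite $K\subset G$, there are finitely many disjoint towers for $f$, with $(K,\epsilon)$-invariant shapes, that cover almost all of $X$.
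\end{enumerate}
In both cases all levels can be taken independent of a given finite partition.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:main} it suffices to find the towers in the Bernoulli shift. For (i) we use Lemma \ref{lem:towers} with $r=1$ and $\beta_1=1$. For (ii) we use the tiling theorem of \cite{CJKMST}, valid for every free measure-preserving action of $G$. It gives finitely many measurable sets $C_i$ and finite sets $L_i\subset G$, with each $L_i^{-1}$ being $(K,\epsilon)$-invariant, such that the sets $gC_i$ with $g\in L_i$ partition a conull set. Choose $t_i\in G$ such that $F_i=t_iL_i^{-1}\subset S$. The sets $gC_i$, $g\in L_i$, are then the levels of the $F_i$-tower with base $t_iC_i$.
\end{proof}

\subsection{Prescribed marginals and local problems}
Ab\'ert and Weiss \cite{AW} showed that the finite marginals of a factor of the Bernoulli shift can be approximated in any free measure-preserving action of the group. Under \eqref{eq:ore} they can be attained. For $\Z$-actions, exact results of this kind are due to Kieffer \cite{Kie} and to Alpern and Prasad \cite{AP}; see also \cite[\S3]{CKS}. The proof below encodes local constraints by interlocking tiles, an idea that goes back to Golomb \cite{Gol}.

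\begin{theorem}\label{thm:marginal}
Let $A$ be a finite set, let $\phi:\Omega\to A$ be measurable, and let $F\subset S$ be finite. Let $f$ be a free nonsingular action of $S$, and let $\cP$ be a finite measurable partition of $X$. Then there is a measurable map $\kappa:X\to A$ such that $(\kappa\circ f_s)_{s\in F}$ is independent of $\cP$ and has the same law as $(\phi(s\omega))_{s\in F}$.
\end{theorem}

\begin{proof}
We may assume that $e\in F$. Let $F'=F\setminus\{e\}$, and index the layers by $\{0\}\cup(F'\times A)$. For $a\in A^F$ let $C_a=\{\omega:\phi(s\omega)=a(s)\text{ for all }s\in F\}$, and let
\[
F_a=\{(e,0)\}\cup\big\{(e,(s,b)):s\in F',\,b\neq a(s)\big\}\cup\big\{(s,(s,a(e))):s\in F'\big\}.
\]
Layer $0$ contains the sets $C_a$, which are disjoint. Layer $(s,b)$ contains the sets $C_a$ with $a(s)\neq b$, which partition $\{\phi(s\omega)\neq b\}$, and the sets $s^{-1}C_a$ with $a(e)=b$, which partition $\{\phi(s\omega)=b\}$. So $(C_a)$ is admissible.

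Let $(B_a)$ be given by Theorem \ref{thm:layers}. These sets are disjoint and cover almost all of $X$. Put $\kappa=a(e)$ on $B_a$, and let $\kappa$ be constant on the remaining null set. Let $s\in F'$. For almost every $x\in B_a$, the point $f_s(x)$ lies in some $B_{a'}$, and disjointness in layer $(s,a'(e))$ forces $a'(e)=a(s)$. Thus $(\kappa\circ f_s)_{s\in F}=a$ almost everywhere on $B_a$. Since $\mu(P\cap B_a)=\mu(P)\P(C_a)$ for all $P\in\cP$, the theorem follows.
\end{proof}

A \emph{local problem} on $G$ consists of a finite set $A$, a finite set $F\subset G$, and a set $\mathcal L\subset A^F$. Given an action of $G$, an $A$-valued map $\kappa$ \emph{solves} the problem at $x$ if $(\kappa(gx))_{g\in F}\in\mathcal L$. The relation between solvability on the Bernoulli shift and measurable solvability on all free actions is raised in \cite[\S6]{GR}; see also \cite[\S6]{BBLW}. For amenable groups the two notions coincide.

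\begin{corollary}\label{cor:lcl}
Let $G$ be a countable amenable group. Suppose that a local problem on $G$ is solved almost everywhere on the Bernoulli shift by a measurable map $\phi$. Let $G$ act by Borel maps, with trivial stabilizers, on a standard Borel space carrying an arbitrary Borel probability measure $\nu$. Then some Borel map solves the problem at every point of an invariant $\nu$-conull set.
\end{corollary}

\begin{proof}
Replacing $\nu$ by a convex combination of all its translates, with positive weights, we may assume that the action is nonsingular. The atoms of $\nu$ then form a countable union of orbits. Fix $\omega$ such that $\phi$ solves the problem at every point of $G\omega$. In each of these orbits choose a point $x$, and put $\kappa(gx)=\phi(g\omega)$. If the rest of the space has positive measure, apply Theorem \ref{thm:marginal} to it with $S=G$, and take a Borel version of the resulting map. Finally, discard the translates of the null set on which the problem is not solved.
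\end{proof}

\subsection{Two-variable equations on the circle}
Here $\mu$ is the Haar probability measure on $\T$.

\begin{proof}[Proof of Proposition \ref{prop:circle}]
Suppose first that $\max_aq_a<1/2$, so that $k\geq3$. Choose $\theta>0$ so small that the numbers $q_a-(k-1)\theta$ are positive and each is at most half of their sum $L$. Divide a circle of length $L$ into arcs $J_a$ with these lengths. Put $w_{aa}=0$, and for $a\neq b$ put $w_{ab}=\theta+|J_a\cap(J_b+L/2)|$. This matrix is symmetric, with row sums $q_a$. So the Markov chain with transition probabilities $w_{ab}/q_a$ has stationary law $(q_a)$. The chain is irreducible and aperiodic, and hence its stationary version is a factor of an independent process \cite{FO}.

Let $S$ and $G$ be the submonoid and the subgroup of $\Q^\times$ generated by $c_1,c_2$. The element $c=c_1/c_2$ has infinite order. Applying the factor map to the sequence $(\omega(c^n))_{n\in\Z}$, we obtain $\phi:\Omega\to[k]$ with law $(q_a)$ such that $\phi(c\omega)\neq\phi(\omega)$ almost surely. Equivalently, $\phi(c_1\omega)\neq\phi(c_2\omega)$ almost surely.

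The action of $S$ on $\T$ by multiplication is free and measure-preserving. By Theorem \ref{thm:marginal} with $F=\{1,c_1,c_2\}$, there is a Borel map $\kappa:\T\to[k]$ with law $(q_a)$ such that the set $Z=\{t:\kappa(c_1t)=\kappa(c_2t)\}$ is null. The sets
\[
A_a=\{x\in\T:\kappa(c_1c_2x)=a,\ c_1x\notin Z\}
\]
are disjoint, and $\mu(A_a)=q_a$. If $x_1,x_2\in A_a$ satisfied $c_1x_1=c_2x_2=t$, we would have both $t\notin Z$ and $\kappa(c_1t)=a=\kappa(c_2t)$. Hence each $A_a$ is $(c_1,c_2)$-free.

Conversely, let $A$ be a $(c_1,c_2)$-free Borel set. The sets $\{t:c_1t\in A\}$ and $\{t:c_2t\in A\}$ are disjoint, so $\mu(A)\leq1/2$. We rule out equality by an ergodicity argument, in the spirit of \cite[Remark 3.2]{AC}. If $\mu(A)=1/2$, then $h=2\cdot1_A-1$ has mean zero and satisfies $h(c_1t)=-h(c_2t)$ almost everywhere. By iteration, $\int h(c_1^nt)\,h(c_2^nt)\ud\mu(t)=(-1)^n$ for all $n$. However, since $|c_1|\neq|c_2|$, the corresponding integrals for a trigonometric polynomial of mean zero vanish for large $n$. By approximation in $L^2$, the integrals for $h$ tend to $0$, a contradiction.
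\end{proof}

We close with the role of amenability, which we have not determined completely. The hypothesis cannot simply be omitted. Kun \cite{Kun} constructed a free measure-preserving action of $(\Z/2\Z)^{*4}$ whose Schreier graph has no measurable balanced orientation, whereas that of the Bernoulli shift has one. So Theorems \ref{thm:layers} and \ref{thm:marginal} fail for this group.

\begin{question}
Does the conclusion of Theorem \ref{thm:marginal}, with $S=G$, fail for every countable non-amenable group $G$?
\end{question}

\end{document}
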